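# Sharp compactness criteria and all fixed points for recursively constructed random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rembart and Winkel build a compact random real tree by recursively gluing copies of a random string with length $L$ and weights $A_i$. They assume $\mathbb E\sum A_i^p<1$ and $\mathbb EL^p<\infty$ for some $p\ge1$. We prove compactness at the endpoint $\mathbb E\sum A_i^q\le1$, for any $q>0$ and any dependence between length and weights. We then give necessary and sufficient conditions, which cover all critical weights and weights without an $L\log L$ moment. They rest on the principle that the tree is compact exactly when its segment lengths tend to zero, and we show that this principle can fail. Finally, we classify all compact solutions of the fixed-point equation.

## 1. Introduction

### 1.1 Setting

A *string* $\xi$ consists of a random length $L\in(0,\infty)$, positions $X_i\in[0,L]$ and weights $A_i\in[0,\infty)$, $i\ge1$. In the notation of [RW], $A_i=P_i^\beta$. The joint law is arbitrary, and infinitely many weights may be positive.

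Let $\mathbb T$ be the Gromov–Hausdorff space of compact rooted real trees. Take independent trees $\tau_i$ of law $\eta$, independent of $\xi$, and glue $A_i\tau_i$ to $[0,L]$ at $X_i$. If the result is a.s. compact, call its law $\Phi\eta$. A *fixed point* is a law for which $\Phi\eta$ is defined and equals $\eta$.

Let $(\xi_u)$ be independent copies of $\xi$ indexed by $\mathbb U=\bigcup_{n\ge0}\mathbb N^n$, with ancestral order $\preceq$. Put
$$w_\varnothing=1,\qquad w_{ui}=w_uA_i(u),\qquad \lambda_u=w_uL_u .$$
Give each $u$ a segment of length $\lambda_u$, and glue segment $ui$ to segment $u$ at position $w_uX_i(u)$. Let $T_n$ be the union of generations $0,\dots,n$, and let $T$ be the completion of $\bigcup_n T_n$. Write
$$\lambda^*=\sup_u\lambda_u,\qquad H=\sup_v\sum_{u\preceq v}\lambda_u .$$
Then $\lambda^*\le \operatorname{ht}(T)\le H$. The variable $H$ is the minimal solution of $H\overset d=L+\sup_iA_iH_i$. Deciding when it is finite is the existence part of Open Problem 31 of Aldous and Bandyopadhyay [AB].

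Sums over children or vertices always omit those of weight zero. Put $V_i=-\log A_i$, $V(u)=-\log w_u$ and $m(q)=\mathbb E\sum_iA_i^q$. **Throughout we assume**
$$m(q)\le1\ \text{ for some }q>0,\qquad \mathbb P(A_i\in\{0,1\}\text{ for all }i)<1 .$$
When $m(0)>1$, set
$$\alpha=\inf\{q:m(q)\le1\},\qquad \omega=\sup\{q:m(q)\le1\}.$$
By Fatou's lemma, $\alpha>0$ and $m(\alpha)\le1$, and $m(\omega)\le1$ if $\omega<\infty$.

### 1.2 Previous results

- Rembart and Winkel [RW, Theorems 1.6 and 1.7] assume $m(p)<1$ and $\mathbb EL^p<\infty$ for some $p\ge1$. They prove that $T_n$ converges to a compact tree, whose law is the unique fixed point with finite $p$th height moment.
- Aïdékon, Hu and Shi [AHS] assume $m(\alpha)=1$, a drift or variance condition, and that $L$ has a tail exponent $\zeta$. They show that $H$ is finite if $\zeta>\alpha$, and infinite on survival if $\zeta<\alpha$. Curien, Hu and Qian [CHQ] use this to extend the self-similar Markov trees of [BCR] to the critical case.
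- For constant weights, Zhang [Z] obtains the criterion $\mathbb EL^\alpha<\infty$ under offspring moment conditions. He also allows signed marks.
- The strongest results I know for random weights are those of Skiredj and Berrada [SB], who assume finitely many children and $m(q)=1$. They prove that $\mathbb EL^q<\infty$ implies $H<\infty$, provided that $L$ is independent of the weights or that $\mathbb E\big[(\sum_iA_i^q(1+V_i^+))^p\big]<\infty$ for some $p>1$. They prove the converse under (K1) below, or under a finite ladder mean and a second-moment condition on siblings. They show by example that the converse fails without $L\log L$, but give no criterion there. They leave the negative-drift converse open.
- For related equations, Albenque and Goldschmidt [AG] and Broutin and Sulzbach [BS] observed that massless decorations produce extra fixed points.

### 1.3 New results

If $m(q)\le1$, the *$q$-walk* is the random walk with step law $\mathbb E\sum_iA_i^q\delta_{V_i}$, killed at each step with probability $1-m(q)$.

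**Theorem 1 (endpoint).** *Suppose $m(q)\le1$ and $\mathbb EL^q<\infty$ for some $q>0$. Then a.s. $H<\infty$, $T$ is compact and $T_n\to T$. Moreover:*

1. *$\mathbb P(H>x)=O(x^{-q}\log x)$, and the logarithm can be dropped unless the $q$-walk oscillates.*
2. *$\Phi^n\eta$ converges weakly to the law of $T$ whenever $\eta(\operatorname{ht}>x)=o(x^{-q})$.*

This removes the strict inequality and the restriction $p\ge1$ from [RW], and both extra hypotheses from [SB].

Call a family of numbers *null* if for each $\varepsilon>0$ only finitely many exceed $\varepsilon$. Put $\bar F(x)=\mathbb P(L>x)$ and $\Sigma(x)=\sum_u\bar F(x/w_u)$.

**Theorem 2 (exact criterion).** *Suppose $m(0)>1$ and that at least one of the following holds:*

- *(a) $L$ is independent of $(A_i)$;*
- *(b) $m(\theta)<\infty$ for some $\theta\in[0,\alpha)$;*
- *(c) $\omega-\alpha<1$.*

*Then, with each statement understood almost surely,*
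$$H<\infty\iff\lambda^*<\infty\iff\Sigma(x)<\infty\text{ for some }x,$$
$$T\text{ is compact}\iff(\lambda_u)\text{ is null}\iff\Sigma(x)<\infty\text{ for all }x>0 .$$

Condition (b) holds whenever the mean number of children is finite. Condition (c) holds in every critical case $\inf m=1$, whatever the drift, since strict convexity then gives $\alpha=\omega$.

To state explicit forms of the criterion, suppose $m(0)>1$ and $m(\alpha)=1$. Let $\Delta$ be the step of the $\alpha$-walk, and put $\Theta=\sum A_i^\alpha$ and $\Theta'=\sum A_i^\alpha V_i^+$. Consider the following conditions.

- **(K1)** $\Delta$ has finite positive mean, and $\mathbb E[\Theta\log_+\Theta]<\infty$.
- **(K2)** $\Delta$ is centred with finite variance, and $\mathbb E[\Theta\log_+^2\Theta+\Theta'\log_+\Theta']<\infty$.
- **(R)** Either (K1) or (b) holds, and $W\overset d=\sum A_i^\alpha W_i$ has a finite solution $W\ge0$ that is not a.s. zero.

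Such a $W$ exists under (K1), and also when the number of children is a.s. finite [ABM, Proposition 2.1]. Write $\varphi(s)=\mathbb Ee^{-sW}$.

**Theorem 3 (moment criteria).** *For any dependence between $L$ and the weights, a.s. compactness of $T$ and a.s. finiteness of $H$ are each equivalent to:*

1. *$\mathbb EL^\alpha<\infty$, under (K1) or (K2);*
2. *$\displaystyle\mathbb E\Big[\frac1{1-\varphi(L^{-\alpha})}\Big]<\infty$, if (R) and (b) hold and $\Delta$ has positive mean.*

For finitely many children, necessity under (K1) is due to [SB], as is necessity under (K2) with their additional second moment. Part 2 gives the missing criterion when $L\log L$ fails.

For the strings of beads of [RW, Theorem 1.1] we have $\sum P_i=1$, so $\alpha=1/\beta$ and $\Theta=1$. Hence **$\mathbb EL^{1/\beta}<\infty$ suffices for compactness, and it is necessary when $\mathbb E\sum P_i\log(1/P_i)<\infty$.** The convergence then also holds in the Gromov–Hausdorff–Prokhorov sense. Indeed, projection onto $T_n$ maps each later mass measure to the $n$th one, and moves points by at most $d_{\rm H}(T_n,T)$.

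Under (R), one can choose $W$ as a function of the weights, with copies $W_u$ for the subtrees satisfying $W_u=\sum_iA_i(u)^\alpha W_{ui}$ (see Section 5). Define a measure $\mu$ on the space of rays $\partial=\mathbb N^{\mathbb N}$ by $\mu([u])=w_u^\alpha W_u$, where $[u]$ is the set of rays through $u$.

Let $\mathbb G$ be the smallest closed subgroup of $(0,\infty)$ that a.s. contains the positive weights. Let $\mathcal N$ be the set of measures $\nu$ on $\mathbb T_*=\{\tau:\operatorname{ht}\tau>0\}$ such that
$$\nu(\operatorname{ht}>1)<\infty,\qquad \nu(aB)=a^{-\alpha}\nu(B)\quad(a\in\mathbb G).$$
If $T$ is compact, each ray $\zeta$ has an endpoint $x_\zeta\in T$. Given the strings, take a Poisson process of intensity $\mu\otimes\nu$, and for each atom $(\zeta,\tau)$ glue $\tau$ to $T$ at $x_\zeta$. Call the result $T^\nu$.

**Theorem 4 (all fixed points).** *A fixed point exists if and only if $T$ is a.s. compact. If this is so and (R) holds, then $\nu\mapsto\operatorname{Law}(T^\nu)$ is a bijection from $\mathcal N$ onto the set of all fixed points.*

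**Theorem 5 (Theorem 2 needs a hypothesis).** *There is a string of beads for which a.s. $(\lambda_u)$ is null and $T$ is unbounded. With the same marginal laws for $L$ and $(A_i)$, but $L$ independent of $(A_i)$, the tree is a.s. compact.*

So no criterion in terms of these two marginal laws covers all strings. The example has $\omega=\infty$, and I do not know whether (c) can be relaxed to $\omega<\infty$.

The idea of bounding occupation times along rays comes from [AHS]. Here we count visits to each *length* scale, along a spine that is killed as soon as a long segment appears beside it.

## 2. Preliminaries

Constants $C,c>0$ may change from line to line. Put
$$\delta(\varepsilon)=\sup_v\sum_{u\preceq v}\min(\lambda_u,\varepsilon).$$
Call the string *tame* if a.s. $H<\infty$ and $\delta(\varepsilon)\to0$ as $\varepsilon\to0$. Part (i) of the next lemma is a standard gluing criterion; compare [BCR].

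**Lemma 6.** *(i) If $T$ is compact, then $(\lambda_u)$ is null and $T_n\to T$. If $(\lambda_u)$ is null and $\delta(\varepsilon)\to0$, then $T$ is compact.*

*(ii) For each $x>0$, a.s. the set $\{u:\lambda_u>x\}$ is finite if and only if $\Sigma(x)<\infty$.*

*Proof.* (i) The midpoints of the segments longer than $\varepsilon$ are $\varepsilon/2$-separated, and the $T_n$ increase to a dense set. This gives the first claim. For the second, take the root segment, the segments longer than $\varepsilon$, and their ancestors. This finite union of segments is $\delta(\varepsilon)$-dense, so $T$ is totally bounded.

(ii) Enumerate $\mathbb U$ with parents before children, and apply the conditional Borel–Cantelli lemma. ∎

It follows that **Theorem 2 reduces to showing that a.s. finiteness of $\lambda^*$ implies tameness.**

We need some standard facts about the $q$-walk $S$. It either oscillates or is *transient*, by which we mean that it is killed or drifts to $\pm\infty$. If it oscillates, then $m(\theta)>1$ for every $\theta\ne q$, since otherwise $e^{(q-\theta)S_n}$ would be a nonnegative supermartingale. In that case $m(0)>1$ and $\alpha=\omega=q$.

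Uniformly over intervals $I$ of length one and starting points $t\ge0$,
$$\sum_nP_t(S_n\in I)\le C\quad\text{(transient case)},\qquad \sum_nP_t\Big(S_n\in I,\ \min_{l\le n}S_l\ge0\Big)\le C(1+t)\quad\text{(always)}.\tag{1}$$
For the second bound, split the path when it first attains its minimum. The expected number of strict descending ladder points in $[0,t]$ is at most $C(1+t)$. By duality, the rest of the path contributes the weak ascending ladder renewal measure of a unit interval, which is bounded.

**Lemma 7.** *If $m(q)\le1$ and $\mathbb EL^q<\infty$, then $(\lambda_u)$ is a.s. null, and $\mathbb P(\lambda^*>e^t)\le C(1+t)e^{-qt}$ for $t\ge0$. In the transient case the factor $1+t$ can be dropped.*

*Proof.* Since $\sum_{|u|=n}w_u^q$ is a supermartingale, $\mathbb P(\inf_uV(u)<-t)\le e^{-qt}$. Consider the vertices with $\lambda_u>x$ along whose ancestral line $V\ge-t$. By the many-to-one formula and (1), their expected number is at most
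$$C(1+t)\sum_{j\in\mathbb Z}e^{qj}\bar F(xe^j)\le C(1+t)x^{-q}\,\mathbb EL^q .$$
Letting $t\to\infty$ gives nullity, and taking $x=e^t$ gives the tail bound. In the transient case use the first bound in (1). ∎

Taking $L=1$ shows that $(w_u)$ is always null. Therefore, replacing $L$ by $\max(L,2,\sup_iA_i)$ preserves boundedness and nullity of $(\lambda_u)$. It also preserves the hypotheses of Theorem 1, and can only increase $H$ and $\delta$. Except where independence is used, we may thus assume
$$L\ge\max\big(2,\sup_iA_i\big).\tag{2}$$

Write $\ell=\log L$, $M=\log\lambda^*$ and $G(t)=\mathbb P(M>t)$.

**Lemma 8.** *Suppose $m(0)>1$ and $M<\infty$ a.s.*

*(i) For $0<a<\alpha$, we have $G(t+y)\le Ce^{-ay}G(t)$ for all $t,y\ge0$.*

*(ii) For $\omega<b<\infty$ and integers $j\ge1$, there are $n_j\le Cj$ such that*
$$\mathbb P\big(V(u)\le-j\text{ for some }|u|=n_j\big)\ge ce^{-bj}.$$
*In particular, $G(t-j)\le Ce^{bj}G(t)$ for all $t$.*

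*Proof.* We use that $\mathbb E[1-(1-p)^N]/p\to\mathbb EN$ as $p\downarrow0$, for any random count $N$.

(i) There are integers $n,r\ge1$ for which $N=\#\{|u|=n:V(u)\le r\}$ has mean greater than $e^{ar}$. Otherwise, for $a<\theta<\alpha$ and all $n$,
$$m(\theta)^n\le m(\alpha)^n+\sum_{r\ge1}e^{-\theta(r-1)+ar}\le C,$$
contradicting $m(\theta)>1$. By the branching property, for all large $t$,
$$G(t)\ge\mathbb E\big[1-(1-G(t+r))^N\big]\ge e^{ar}G(t+r).$$
Iteration and the monotonicity of $G$ give (i).

(ii) There are $n,r\ge1$ for which $N=\#\{|u|=n:V(u)\le-r\}$ has mean greater than $e^{-br}$. Otherwise, for $\omega<\theta<b$ and all $n$,
$$m(\theta)^n\le e^{\theta-\omega}m(\omega)^n+\sum_{r\ge1}e^{\theta(r+1)-br}\le C,$$
again a contradiction. Let $p_l>0$ be the probability that the embedded Galton–Watson process with offspring $N$ reaches generation $l$. Since $p_{l+1}=\mathbb E[1-(1-p_l)^N]$, either $\inf p_l>0$ or eventually $p_{l+1}\ge e^{-br}p_l$. Hence $p_l\ge ce^{-brl}$, and we take $n_j=n\lceil j/r\rceil$. For the last claim, consider the subtree of the first vertex of generation $n_j$ with $V(u)\le-j$. ∎

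## 3. A killed spine

In this section and the next, assume (2) and that $M<\infty$ a.s.

Let $M_i$ be the copy of $M$ for the subtree of child $i$. Put $Z_i=M_i-V_i$, with $Z_i=-\infty$ if $A_i=0$, and
$$R_i=\max\Big(\ell,\sup_{j\ne i}Z_j\Big),\qquad R=\inf_iR_i,\qquad g(t)=\mathbb P(R>t).$$
Thus $R>t$ means that $\ell>t$ or that at least two of the $Z_i$ exceed $t$. The subtree of child $i$ is independent of $(V_i,R_i)$.

For $\psi\ge0$ and integers $k\ge1$, define
$$K\psi(t)=\mathbb E\sum_i\mathbf 1_{\{R_i\le t\}}\psi(t+V_i),\qquad B_k\psi(t)=\mathbb E\sum_i\mathbf 1_{\{t-k<R_i\le t\}}\psi(t+V_i),\qquad U=\sum_{n\ge0}K^n .$$
By (2), $R_i+V_i\ge0$, so these operators act on functions on $[0,\infty)$.

Let $O_u=\sup\{\log\lambda_v:v\not\succeq u\}$, which records the longest segment outside the subtree of $u$. Induction on $n$ gives
$$K^n\psi(t)=\mathbb E\sum_{|u|=n}\mathbf 1_{\{O_u\le t\}}\psi(t+V(u)).\tag{3}$$
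The event $\{M>t\}$ is the disjoint union of $\{R>t\}$ and the events $\{R_i\le t<Z_i\}$. Therefore
$$G=g+KG,\qquad\text{and so}\qquad Ug\le G.\tag{4}$$

If $m(q)\le1$, define a sub-probability law for a pair $(\Delta,\rho)$ by
$$\hat E\psi(\Delta,\rho)=\mathbb E\sum_iA_i^q\psi(V_i,R_i).$$
Run the $q$-walk with these marks, and kill it also when it attempts a step from a position $s$ with mark $\rho>s$. Let $\Gamma(t,\cdot)$ be the expected occupation measure of this killed walk, started at $t\ge0$. It is carried by $[0,\infty)$, obeys the bounds (1), and satisfies
$$U\psi(t)=e^{-qt}\int\Gamma(t,ds)\,e^{qs}\psi(s).\tag{5}$$

**Proposition 9.** *Suppose there are a measurable $h:[0,\infty)\to[0,\infty)$ and constants $\kappa<\infty$ and $0<\gamma<1$ such that, for all $t\ge0$ and $k\ge1$,*
$$G(t-k)\le Ce^{\kappa k}h(t),\qquad UB_kh(t)\le Ce^{\gamma k}h(t).\tag{6}$$
*Then the string is tame, and $\mathbb P(H>Ce^t)\le Ch(t)$ for $t\ge0$.*

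*Proof.* Fix $t$. Call $u$ *$k$-long* if $\lambda_u>e^{t-k}$. Let $J_k$ be the supremum, over ancestral lines, of the number of $k$-long vertices on the line.

For $r\ge1$, let $Y$ count the chains $\varnothing\prec u_1\prec\dots\prec u_r$ such that:

- the parent of each $u_l$ is $k$-long;
- $O_{u_r}\le t$;
- the subtree of $u_r$ contains a $k$-long vertex.

Decompose the path to $u_r$ step by step, as in (3). Since $R_i\ge\ell$, each of the $r$ steps into some $u_l$ contributes at most $B_k$. Every other step contributes $K$. Hence
$$\mathbb EY\le(UB_k)^r[G(\cdot-k)](t)\le C^{r+1}e^{(\gamma r+\kappa)k}h(t).$$

If $M\le t$ and $J_k>j$, then $Y\ge\binom jr$. To see this, take a line with $j+1$ vertices that are $k$-long, choose $r$ of the first $j$, and take their children on the line.

Choose $\gamma'\in(\gamma,1)$, then $r$ with $(\gamma'-\gamma)r\ge\kappa+1$, and set $j_k=r\lceil e^{\gamma'k}\rceil$. As $\binom{j_k}r\ge e^{\gamma'kr}$, Markov's inequality gives
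$$\mathbb P(M\le t,\ J_k>j_k)\le Ce^{-k}h(t).\tag{7}$$
So a.s. on $\{M\le t\}$ we have $J_k\le j_k$ for large $k$. Since $J_k$ increases with $k$, it follows that $\sum_k e^{-k}J_k<\infty$. On the same event,
$$H\le\sum_{k\ge1}J_ke^{t-k+1},\qquad\delta(\varepsilon)\le\sum_{k\ge1}J_k\min(e^{t-k+1},\varepsilon).$$
Dominated convergence, followed by $t\to\infty$, proves tameness. Summing (7) over $k$ gives $\mathbb P(H>Ce^t)\le G(t)+Ch(t)\le Ch(t)$. ∎

## 4. Proofs of Theorems 1 and 2

### Theorem 2 under (c)

Choose $0<a<\alpha$ and $b>\omega$ with $b-a<1$. We verify (6) for $h=G$. The first inequality is Lemma 8(ii).

On $\{R_i\le t\}$, Lemma 8(i) gives $G(t+V_i)\le Ce^{-a(t-R_i)}G(R_i+V_i)$. The last factor is the probability that $Z_i>R_i$, given $(V_i,R_i)$. The events $\{Z_i>R_i\}$ are disjoint, and $R_i=R$ on the $i$th one. Hence
$$B_kG(t)\le C\,\mathbb E\big[e^{-a(t-R)};\ t-k<R\le t\big]\le C\sum_{j=1}^ke^{-aj}g(t-j).\tag{8}$$

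Let $n=n_j$ be as in Lemma 8(ii). With probability at least $ce^{-bj}g(t-j)$, there is a vertex $u$ of generation $n$ with $V(u)\le-j$, and the first such vertex has its copy of $R$ greater than $t-j$. On this event, either $\lambda_u>e^t$, or two child subtrees of $u$ contain segments longer than $e^t$. So $M>t$, and no $v$ of generation $n+1$ has $O_v\le t$.

By (3), $K^{n+1}G(t)$ is the total probability of the disjoint events $\{O_v\le t<M\}$, $|v|=n+1$. With (4), this gives
$$ce^{-bj}g(t-j)\le G(t)-K^{n+1}G(t)=\sum_{l=0}^nK^lg(t).$$
Apply $U$ and use $UK^lg\le Ug\le G$. We obtain $U[g(\cdot-j)]\le Cje^{bj}G$. By (8), for any $\gamma\in(b-a,1)$,
$$UB_kG\le C\sum_{j=1}^k je^{(b-a)j}\,G\le Ce^{\gamma k}G .$$
Proposition 9 applies. ∎

### Theorem 1

By Lemma 7, $(\lambda_u)$ is null. If the $q$-walk oscillates, then $\alpha=\omega=q$. The preceding proof then gives (6) with $h(t)=G(t)\le C(1+t)e^{-qt}$.

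If the walk is transient, take $h(t)=e^{-qt}$. Lemma 7 gives the first inequality in (6). By (5), Fubini's theorem and (1),
$$UB_kh(t)=e^{-qt}\,\hat E\,\Gamma\big(t,[\rho,\rho+k)\big)\le Ck\,h(t).$$
In both cases, Proposition 9 and Lemma 6 give compactness, convergence and the tail bound.

For part 2, glue independent trees $w_u\tau_u$, $|u|=n$, to $T_{n-1}$, where $\tau_u\sim\eta$. Given the strings, the expected number of these trees with height above $\varepsilon$ is
$$\sum_{|u|=n}\eta(\operatorname{ht}>\varepsilon/w_u)\le C\varepsilon^{-q}\sum_{|u|=n}w_u^q<\infty .$$
So the glued tree is compact and has law $\Phi^n\eta$. The left side tends to zero a.s., by the assumption on $\eta$, because $\sup_{|u|=n}w_u\to0$ and the supermartingale $\sum_{|u|=n}w_u^q$ is a.s. bounded. Hence the glued tree converges to $T$ in probability. ∎

### Theorem 2 under (b)

By case (c), we may assume $\omega>\alpha$, so the $\alpha$-walk is transient. Take $q=\alpha$ in (5), and put $\epsilon=(\alpha-\theta)/2$. Then $\hat Ee^{2\epsilon\Delta}=m(\theta)<\infty$. Define
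$$f(t)=e^{\alpha t}G(t),\qquad f^*(t)=\sup_{0\le s\le t}f(s),\qquad h(t)=e^{-\alpha t}f^*(t).$$
Since $G(0)=1$, we have $G(t-k)=G((t-k)^+)\le e^{\alpha k}h(t)$. By Lemma 8(i),
$$f(s+y)\le Ce^{\epsilon y}f(s),\qquad f^*(s+y)\le Ce^{\epsilon y}f^*(s)\qquad(s,y\ge0).\tag{9}$$
We claim that, for every interval $I=[z,z+1)$ with $z\ge0$,
$$\int_I\Gamma(t,ds)f(s)\le Cf(t),\qquad\int_I\Gamma(t,ds)f^*(s)\le Cf^*(t).\tag{10}$$

Since $KG\le G$, the function $f$ evaluated along the killed walk is a supermartingale. After first entering $I$, at a point $s$, the walk makes a bounded expected number of visits to $I$. At each such visit $s'$ we have $f(s')\le Cf(s)$. For $s'\ge s$ this is (9). A visit with $s'<s$ is possible only if weights can exceed 1, and then $\omega<\infty$ and Lemma 8(ii) applies. Optional stopping now proves the first bound in (10).

For the second bound, by (9) it suffices to show $\Gamma(t,I)f(y)\le Cf^*(t)$ for $0\le y\le z$. This is clear if $y\le t$. If $y>t$, the walk must jump from below $y$ into $[y,\infty)$ in order to reach $I$. Therefore
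$$\Gamma(t,I)f(y)\le Cf(y)\int_{s<y}\Gamma(t,ds)\,\hat P(\Delta\ge y-s)\le C\int_{s<y}\Gamma(t,ds)\,f(s)e^{-\epsilon(y-s)}\le Cf(t).$$
The last step sums the first bound over unit intervals. This proves (10).

Finally, by (5), (9) and (10),
$$e^{\alpha t}UB_kh(t)\le C\,\hat E\Big[e^{\epsilon\Delta^+}\int_{[\rho,\rho+k)}\Gamma(t,ds)f^*(s)\Big]\le Ck\,f^*(t).$$
Proposition 9 applies. ∎

### Theorem 2 under (a)

Here we do not impose (2). Again we may assume $\omega>\alpha$. Choose $\alpha<p<\min(\omega,2\alpha)$, so that $m(p)<1$ by strict convexity. Put
$$\lambda'_u=\min\Big(\lambda_u,\sup_{v\succ u}\lambda_v\Big).$$
At the root, the two terms are independent, and both are at most $\lambda^*$. Lemma 8(i) gives $\mathbb P(\lambda'_\varnothing>x)\le Cx^{-2a}$ for every $0<a<\alpha$. Thus
$$\mathbb E\sum_{|u|=n}(\lambda'_u)^p=m(p)^n\,\mathbb E(\lambda'_\varnothing)^p\le Cm(p)^n .$$
It follows that $s_n=\sup_{|u|=n}\lambda'_u$ is a.s. summable.

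For nonnegative $x_0,\dots,x_n$, with $\max\emptyset=0$, telescoping gives
$$\sum_ix_i=\max_ix_i+\sum_i\min\Big(x_i,\max_{j>i}x_j\Big).$$
Apply this to the values $\min(\lambda_u,\varepsilon)$ along an ancestral line. We get $\delta(\varepsilon)\le\varepsilon+\sum_n\min(s_n,\varepsilon)$. Hence $\delta(\varepsilon)\to0$ and $H=\delta(\lambda^*)<\infty$. ∎

## 5. Proof of Theorem 3

We use the following published results.

- Under (K1), $\sum_{|u|=n}w_u^\alpha$ converges a.s. to a limit that is not a.s. zero (Biggins' theorem, see [Ly]).
- Under (K2), this sum tends to zero [Ly], and $\sum_{|u|=n}V(u)w_u^\alpha$ converges a.s. to a nonnegative limit that is not a.s. zero [Aï, C].
- Under (R), we have the following [ABM, Theorems 6.2, 3.1 and 2.2].
  - **(F1)** $W$ can be chosen as a function of the weights, with $W_u=\sum_iA_i(u)^\alpha W_{ui}$ a.s.
  - **(F2)** $(1-\varphi(s))/s$ is slowly varying at $0$.
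  - **(F3)** Let $f:[0,\infty)\to[0,1]$ be nonincreasing, with $f(0+)=1$, and take some value in $(0,1)$. If $f(t)=\mathbb E\prod_if(tA_i)$ for all $t$, then $f(t)=\varphi(c(t))$ for a function $c$ satisfying $c(at)=a^\alpha c(t)$, $a\in\mathbb G$.

Both compactness of $T$ and finiteness of $H$ imply $M<\infty$. In the necessity proofs we therefore assume $M<\infty$ a.s. We may impose (2), since both moment conditions are monotone in $L$. We take $q=\alpha$ in (5), and allow constants to depend on the starting point $t$ chosen below.

### Part 1

Sufficiency is Theorem 1. For necessity, let $\psi(s)=\mathbf 1_{\{s\ge0\}}$ under (K1), and $\psi(s)=s^+$ under (K2).

On $\{M\le t\}$, every $u$ has $O_u\le t$ and $t+V(u)\ge0$. On this event, $\sum_{|u|=n}w_u^\alpha\psi(t+V(u))$ thus converges to the nontrivial martingale limit above. Fix $t$ large. By (3) and Fatou's lemma,
$$\liminf_n\hat E_t[\psi(S_n);\text{ alive at time }n]\ge c>0 .$$
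The same bound, with the same $c$, holds for $\psi(S_n-y)$ and every $y>t$. Under (K1) this is because $S_n\to\infty$. Under (K2) it is because the probability of being alive at time $n$ tends to zero.

Put $\chi(s)=(\hat E\psi(s+\Delta)-\psi(s))^+$. Since $\psi(t-y)=0$ and killing only lowers the expectation, telescoping gives
$$c\le\int\Gamma(t,ds)\,\chi(s-y)\qquad(y>t).$$
Under (K1), $\chi(s)\le\hat P(|\Delta|\ge|s|)$. Under (K2), $\chi(s)\le\hat E(|\Delta|-|s|)^+$. Both majorants are bounded, integrable and decreasing in $|s|$. By (1), there are therefore $r,c'>0$ such that $\Gamma(t,[y-r,y+r))\ge c'$ for all $y>t$.

Now $g(s)\ge\mathbb P(\ell>s)$. Using (4) and (5), and taking $y=\ell-r$,
$$1\ge Ug(t)\ge e^{-\alpha t}\,\mathbb E\int_{s<\ell}\Gamma(t,ds)e^{\alpha s}\ge c'e^{-\alpha(t+2r)}\,\mathbb E[L^\alpha;\ \ell>t+r].$$
Hence $\mathbb EL^\alpha<\infty$. ∎

### Part 2

Put
$$\Psi(x)=\frac1{1-\varphi(x^{-\alpha})},\qquad d(s)=\frac{e^{\alpha s}}{\Psi(e^s)} .$$
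By concavity of $1-\varphi$, the function $d$ is nondecreasing. By (F2), for every $\epsilon>0$,
$$d(s+y)\le C_\epsilon e^{\epsilon y}d(s)\qquad(s,y\ge0).\tag{11}$$

*Sufficiency.* Consider the sub-Markov kernel
$$K_0\psi(s)=\mathbb E\sum_iA_i^\alpha\,\psi(s+V_i)\prod_{j\ne i}\varphi(e^{-\alpha s}A_j^\alpha).$$
It describes another killed version of the transient $\alpha$-walk. By (F1), its expected occupation measure from $0$ is
$$\Gamma_0=\mathbb E\sum_uw_u^\alpha\,e^{-(W-w_u^\alpha W_u)}\,\delta_{V(u)} .$$
The inequality $\sum_i(1-x_i)\prod_{j\ne i}x_j\le1-\prod_jx_j$, for $x_j\in[0,1]$, gives $K_0d\le d$. So this walk reaches $[y,\infty)$ with probability at most $d(0)/d(y)$. Hence $\Gamma_0([y,y+1))\le C/d(y)$ for $y\ge0$. By (11),
$$\mathbb E\big[e^{-W}\#\{u:0\le V(u)<y\}\big]\le C\sum_{0\le j<y}\frac{e^{\alpha j}}{d(j)}\le C\Psi(e^y).$$
Integrate in $y$ against the law of $\log(L/x)$. Since $d$ is nondecreasing,
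$$\mathbb E\Big[e^{-W}\sum_{u:\,w_u\le1}\bar F(x/w_u)\Big]\le C\,\mathbb E\Psi(L/x)\le C\max(1,x^{-\alpha})\,\mathbb E\Psi(L)<\infty .$$
Only finitely many $w_u$ exceed 1. So $\Sigma(x)<\infty$ a.s. for every $x$, and Theorem 2(b) applies.

*Necessity.* Let
$$h_0(s)=\mathbb E\big[W\exp(-e^{-\alpha s}W);\ M\le s\big].$$
Since $xe^{-x}\le1-e^{-x}$, we have $h_0\le d$. Fix $t\ge0$ with $h_0(t)>0$.

Expand $W=\sum A_i^\alpha W_i$, and in the $i$th term keep only $A_i^\alpha W_i$ in the exponent. As $\{M\le s\}=\{R_i\le s,\ M_i\le s+V_i\}$, this gives
$$h_0(s)\le\hat E[h_0(s+\Delta);\ \rho\le s].$$
Iterate this inequality until the walk enters $[y,\infty)$, where $y>t$. The remainder vanishes in the limit, since $h_0\le d(y)$ below $y$ and $S_n\to\infty$. By (11) with $\epsilon=\alpha-\theta$, and since $\hat Ee^{(\alpha-\theta)\Delta}=m(\theta)<\infty$,
$$h_0(t)\le\int_{s<y}\Gamma(t,ds)\,\hat E[d(s+\Delta);\ s+\Delta\ge y]\le Cd(y)\int_{s<y}\Gamma(t,ds)\,e^{-(\alpha-\theta)(y-s)} .$$
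Rearranging,
$$\Psi(e^y)\le C\sum_{j\ge0}e^{\theta j}\int\Gamma(t,ds)\,e^{\alpha s}\mathbf 1_{\{s+j<y\}} .$$
By (3) and (4), $U[g(\cdot+j)](t)\le Ug(t+j)\le G(t+j)$. Integrating in $y$ against the law of $\ell$ therefore gives
$$\mathbb E[\Psi(L);\ \ell>t]\le C\sum_{j\ge0}e^{\theta j}G(t+j).$$
The sum is finite by Lemma 8(i). ∎

## 6. Proof of Theorem 4

If $T$ is a.s. compact, its law is a fixed point. Conversely, let $\eta$ be any fixed point.

**Step 1: every fixed point is $T$ with hairs.** By Kolmogorov's extension theorem, there is a family $(\xi_u,\tau_u)_{u\in\mathbb U}$, unique in law, such that:

- each $\tau_u$ is obtained by gluing the trees $\tau_{ui}$ to $\xi_u$;
- the trees $\tau_u$, $|u|=n$, are independent with law $\eta$, and independent of $\mathcal F_n=\sigma(\xi_v:|v|<n)$.

The subfamilies rooted in generation $n$ are independent copies of the whole family, independent of $\mathcal F_n$. Let $\mathcal F=\sigma(\xi_u:u\in\mathbb U)$.

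Decompose a representative of $\tau_\varnothing$ recursively. It contains all the segments of $T$, so $T$ is compact. This proves the first assertion of the theorem.

The representative also contains nested compact subtrees $D_u\cong w_u\tau_u$, with roots $x_u$. For a ray $\zeta$, define the *hair* $D_\zeta=\bigcap_nD_{\zeta|n}$, rooted at $x_\zeta=\lim x_{\zeta|n}$. Its isometry class is $\lim_nw_{\zeta|n}\tau_{\zeta|n}$, which is a measurable function of the family and of $\zeta$.

Every point outside the segments lies in a hair. Let $y\in D_\zeta$, and let $z$ lie in a segment or in another hair. For large $n$, the geodesic from $y$ to $z$ passes through $x_{\zeta|n}$, so it passes through $x_\zeta$. Thus $\tau_\varnothing$ is $T$ with each $D_\zeta$ glued at $x_\zeta$.

By compactness, only finitely many hairs have height above any $\varepsilon>0$. The nontrivial hairs therefore form a point process $\Pi=\sum\delta_{(\zeta,D_\zeta)}$ on $\partial\times\mathbb T_*$.

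**Step 2: void probabilities.** Assume (R). For a Borel set $\mathcal S$ of trees of height one, put
$$B_{t,\mathcal S}=\{\tau:\operatorname{ht}\tau>1/t,\ \tau/\operatorname{ht}\tau\in\mathcal S\},\qquad f(t)=\mathbb P\big(\Pi(\partial\times B_{t,\mathcal S})=0\big).$$
Then $f$ is nonincreasing, $f(0+)=1$, and
$$\mathbb P\big(\Pi(\partial\times B_{t,\mathcal S})=0\mid\mathcal F_n\big)=\prod_{|u|=n}f(tw_u).\tag{12}$$
If $f$ takes only the values 0 and 1, then $f=1$ near zero. In that case (12) and $\sup_{|u|=n}w_u\to0$ force $f\equiv1$, and we set $c_{\mathcal S}=0$. Otherwise (F3) gives $f=\varphi\circ c_{\mathcal S}$.

In both cases, by (F1), the right side of (12) equals $\mathbb E[e^{-c_{\mathcal S}(t)W}\mid\mathcal F_n]$. Letting $n\to\infty$,
$$\mathbb P\big(\Pi(\partial\times B_{t,\mathcal S})=0\mid\mathcal F\big)=e^{-c_{\mathcal S}(t)W}.\tag{13}$$
Write $c(t)$ for $c_{\mathcal S}(t)$ when $\mathcal S$ contains all trees of height one.

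**Step 3: $\mu$ has no atoms.** By (F2), as $s\to0$,
$$\mathbb E(1-e^{-sW})^2=2(1-\varphi(s))-(1-\varphi(2s))=o(1-\varphi(s)).$$
Hence $\mathbb P(sW>\varepsilon)=o(1-\varphi(s))$. Also,
$$\sum_{|u|=n}(1-\varphi(w_u^\alpha))\le-\log\mathbb E[e^{-W}\mid\mathcal F_n]\longrightarrow W .$$
A union bound given $\mathcal F_n$ now shows that $\sup_{|u|=n}\mu([u])\to0$ in probability. The sequence is nonincreasing, so the convergence holds a.s.

**Step 4: $\Pi$ is conditionally Poisson.** Work under a regular conditional law given $\mathcal F$. Let $E$ be a Borel subset of $\partial\times\{\operatorname{ht}>1/t\}$. Distinct hairs have distinct rays, so $\Pi(E)$ is the increasing limit of
$$\sum_{|u|=n}\mathbf 1\big\{\Pi\big(E\cap([u]\times\mathbb T_*)\big)>0\big\}.$$
These indicators are independent. By (13), applied to the subtree of $u$, their means are at most $c(t)\mu([u])$. These bounds have sum $c(t)W$, and their supremum tends to zero by Step 3.

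So $\Pi(E)$ is Poisson with mean $\Lambda(E)=\mathbb E[\Pi(E)\mid\mathcal F]$, and $\Lambda$ has no atoms. By Rényi's theorem, a simple point process is determined by its void probabilities. Hence $\Pi$ is conditionally a Poisson process of intensity $\Lambda$.

By (13), $\Lambda(\partial\times B_{t,\mathcal S})=c_{\mathcal S}(t)W$ a.s. Define
$$\nu(B)=\mathbb E\big[\Lambda(\partial\times B)/W\ \big|\ W>0\big].$$
Then $\nu(B_{t,\mathcal S})=c_{\mathcal S}(t)$. The sets $B_{t,\mathcal S}$ contain a countable generating $\pi$-system, so $\nu\in\mathcal N$ and a.s. $\Lambda(\partial\times\cdot)=W\nu$. The same identity in the subtree of $u$ gives
$$\Lambda([u]\times B)=W_u\,\nu(w_u^{-1}B)=\mu([u])\,\nu(B).$$
Thus $\Lambda=\mu\otimes\nu$, and $\eta$ is the law of $T^\nu$.

**Step 5: converse and injectivity.** Let $\nu\in\mathcal N$. Only finitely many of the attached trees exceed any given positive height, so $T^\nu$ is compact.

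Restrict the Poisson process to $[i]$, shift the rays, and rescale the trees by $A_i^{-1}$. By homogeneity, the resulting processes are conditionally independent with intensities $\mu_i\otimes\nu$, where $\mu_i$ is the copy of $\mu$ for subtree $i$. When $A_i=0$, sample a fresh process with this intensity. This shows that the law of $T^\nu$ is a fixed point.

Iterating this decomposition produces the family of Step 1. Its hair process is the original Poisson process, because $T_n\to T$ and the atoms lie on distinct rays. The law of that family is determined by the fixed point. Hence so is $\nu$. ∎

## 7. Proof of Theorem 5

Take $\beta=1$. We will choose integers $n_1\ge16$ and $n_{i+1}\ge2n_i$. Put $n_0=2$ and
$$N_i=n_1\cdots n_{i-1},\qquad p_1=\tfrac12,\qquad p_{i+1}=\frac2{n_i}\quad(i\ge1),\qquad p_0=1-\sum_{i\ge1}p_i .$$
A string has type $i$ with probability $p_i$. It then carries $n_i$ beads of mass $1/n_i$, at distinct points of $[L/2,L]$ including $L$. Its length is $L=N_i/i$ if $i\ge1$, and $L=1$ if $i=0$.

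The numbers $n_1,\dots,n_{i-1}$ determine the function
$$m_i(\theta)=(1-p_1-\dots-p_i)\,2^{1-\theta}+\sum_{1\le j<i}p_jn_j^{1-\theta}.$$
It bounds the contribution of the types below $i$ to $m(\theta)$. Since $m_i(1)=1-p_i$, there is $\theta_i\in(0,1)$ with $m_i(\theta_i)<1$. Choose $n_i$ so large that
$$\frac4{n_i}\cdot\frac{(N_in_i)^{\theta_i}}{1-m_i(\theta_i)}\le2^{-i}.\tag{14}$$

*The lengths are null.* Consider the vertices of type greater than $i$ with $w_u>1/N_{i+1}$ whose strict ancestors all have type less than $i$. A type greater than $i$ has probability at most $4/n_i$. So the expected number of these vertices is at most the left side of (14). Almost surely there are none for large $i$.

Let $\sigma_i=\sup\{w_u:u\text{ has type}\ge i\}$. A vertex with a strict ancestor of type at least $i$ has weight at most $\sigma_i/n_i$. Hence, for large $i$,
$$N_{i+1}\sigma_{i+1}\le\max(N_i\sigma_i,1).$$
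So $Q=\sup_iN_i\sigma_i$ is a.s. finite, and segments of type $i\ge1$ have length at most $Q/i$. Within each type the lengths are null, because $(w_u)$ is null. Therefore $(\lambda_u)$ is null.

*The tree is unbounded.* Consider the vertices $u$ whose ancestral line has types $1,2,\dots,|u|+1$, in that order. They form a branching process whose offspring laws have mean 2 and variance at most 2. Its generation sizes divided by $2^n$ form an $L^2$-bounded martingale, so it survives with positive probability.

On survival, König's lemma gives a ray with segment lengths $1,\frac12,\frac13,\dots$. The ray traverses at least half of each segment, so $T$ is unbounded. Generation $n$ carries at least $2^n$ independent rescaled copies of $T$, so $T$ is in fact a.s. unbounded.

Finally, the law of $\Sigma(x)$ depends only on the marginal laws of $L$ and $(A_i)$. It is a.s. finite here, by Lemma 6(ii). Theorem 2(a) shows that the version with $L$ independent of the weights is a.s. compact. ∎
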